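\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}

\title[Improved bounds for Tuza's conjecture]{Improved bounds for Tuza's conjecture on 2-colorable triangle families and $K_4$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Tuza conjectured that the triangles of a graph with at most $\nu$ edge-disjoint triangles can be met by $\tau\le 2\nu$ edges. For 2-colorable triangle families, in which every triangle has one red and two blue edges, Yi proved $\tau\le(1+\sqrt3)\nu$. We lower this to $\tau\le\frac{12}{5}\nu$. Related exchange arguments give $\tau(G)\le\frac{51}{20}\nu(G)$ for every $K_4$-free graph $G$. In both settings no constant below $2$ is possible.
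\end{abstract}
\maketitle

\section{Introduction}
Let $\nu(G)$ be the largest number of edge-disjoint triangles in a finite simple graph $G$, and let $\tau(G)$ be the smallest number of edges meeting all its triangles. Tuza \cite{TUZA} conjectured that $\tau(G)\le2\nu(G)$. This is known for planar graphs \cite{planar} and tripartite graphs \cite{HK}, among others. The constant $2$ cannot be lowered even for $K_4$-free graphs \cite{HKT}.

Haxell \cite{HAXELL} proved $\tau(G)\le\frac{66}{23}\nu(G)$ in 1999. In 2026 the constant was lowered to $\frac{63}{22}$ by Yi \cite{YI}, to $\frac{165}{59}$ by Wang \cite{WANG}, and to $\frac83$ by Vuong \cite{VUONG}. Yi's bound is a corollary of the theorem that $\tau(\F)\le(1+\sqrt3)\nu(\F)$ for every 2-colorable triangle family $\F$, and Yi proposed tightening this theorem. Wang obtained $\tau(\F)\le\frac83\nu(\F)$ under the extra assumption that $\F$ contains every triangle with exactly one red edge.

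Here we prove $\tau(\F)\le\frac{12}{5}\nu(\F)$ for all 2-colorable families. We then prove $\tau(G)\le\frac{51}{20}\nu(G)$ for all $K_4$-free graphs. We do not reach the conjectured constant $2$, and we do not improve the constant for unrestricted graphs.

We build on the exchanges and the bipartition argument of Haxell and Wang. The description of overlapping pages in Lemmas \ref{conf} and \ref{geom}, the exchange in Lemma \ref{exch}(a), and the side graph are adapted from Vuong \cite[Sections 4 and 5]{VUONG}, who treats the family arising in Haxell's construction. The main additional idea is to choose a maximum packing in which as many triangles as possible can be exchanged (Lemmas \ref{extremal} and \ref{loose}).

\section{A sharper bound on 2-colorable triangle families}\label{two}

A family $\F$ of triangles of $G$ is \emph{2-colorable} if some red-blue coloring of $E(G)$ gives each member exactly one red edge. A family is \emph{independent} if its members are edge-disjoint, and a \emph{transversal} is an edge set meeting every member. We write $\nu(\F)$ for the largest size of an independent subfamily and $\tau(\F)$ for the smallest size of a transversal. Throughout this section the coloring is fixed and all triangles are members of $\F$.

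\begin{thm}\label{main}
Every 2-colorable triangle family $\F$ satisfies $\tau(\F)\le\frac{12}{5}\nu(\F)$.
\end{thm}

The proof averages three transversals. We prepare it with some definitions and four lemmas.

Write $[uv;x]$ for the triangle $uvx$ with red edge $uv$, which we call its \emph{spine}. Let $\B$ be a maximum independent subfamily of $\F$, and call an edge \emph{free} if it lies outside $E(\B)$. The \emph{gates} of $T=[uv;x]\in\B$ are $ux$ and $vx$. A \emph{page} of $T$ is a triangle $[uv;y]$ whose \emph{sides} $uy,vy$ are free. The gate $ux$ \emph{corresponds} to the side $uy$, and $vx$ to $vy$.

Suppose $T=[uv;x]$ has a page $[uv;y]$, the edge $xy$ is free and red, and at least one of $[xy;u]$, $[xy;v]$ lies in $\F$. Then the six edges on $u,v,x,y$ form the \emph{block} of $T$. As in \cite[Lemma 2.1]{WANG}, such a $T$ has no second page, since that page and one of $[xy;u],[xy;v]$ could replace $T$. To \emph{flip} the block is to replace $T$ by $[uv;y]$, which then has the same block.

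Let $\K\subseteq\B$ be a set of members with pairwise edge-disjoint blocks, and let $K$ be the union of these blocks. A triangle whose red edge is outside $K$ has at most one edge in each block. Therefore
\begin{equation}\label{flip}
\text{all the edges that such a triangle has in $K$ can be made free by flips.}
\end{equation}
Flips do not affect edges outside $K$. An \emph{option} of $T=[uv;x]\in\B\setminus\K$ is a triangle $[uv;y]$ each of whose sides $uy,vy$ is free or in $K$. It is \emph{outer} if it avoids $K$.

We choose the pair $(\B,\K)$ to maximize
\[
\Phi=|\K|+|\{T\in\B\setminus\K: T\text{ has an outer option}\}|,
\]
and subject to this, to maximize $|\K|$.

\begin{lem}\label{extremal}
Let $T\in\B\setminus\K$.
\begin{enumerate}
\item[(a)] If $T$ has an option, then it has an outer option.
\item[(b)] If $T$ has a block disjoint from $K$, then $T$ has a \emph{witness}: another member of $\B\setminus\K$ that has an outer option, and all of whose outer options share a side with the page of $T$.
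\item[(c)] If $T$ has two or more outer options, it is a witness for at most one member.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Otherwise, free the sides of an option of $T$ by \eqref{flip}, and remove from $\K$ the members whose blocks this option meets. These members and $T$ now have outer options, and all earlier outer options survive. So $\Phi$ increases, a contradiction.

(b) If there were no witness, we could add $T$ to $\K$ without decreasing $\Phi$.

(c) Let $T$ be a witness for a member with page $[uv;y]$. Distinct options of $T$ share no side, so $T$ has exactly two outer options, one containing $uy$ and one containing $vy$. The spine of $T$ is not $uv$, so it contains $y$, and these options have the form $[yq;u]$ and $[yq;v]$. Thus $T$ determines $uv$.
\end{proof}

Call a member of $\B\setminus\K$ \emph{bare}, \emph{single} or \emph{rich} if it has no option, one option, or at least two options. Let $n_0,n_1,n_2$ be the respective numbers of such members. The option of a single member is outer by Lemma \ref{extremal}(a). A single member is \emph{bad} if it has a block disjoint from $K$, and \emph{plain} otherwise.

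Let $C_0$ consist of the red edges of $E(\B)\cup K$ and the gates of the bare members. A \emph{conflict} is a triangle avoiding $C_0$.

\begin{lem}\label{conf}
Every conflict has one of the following forms.
\begin{enumerate}
\item[(i)] $[xy;u]$, where $[uv;x]$ is bad with option $[uv;y]$.
\item[(ii)] $[xx';u]$, where $[uv;x]$ and $[uv';x']$ are single with options $[uv;y]$ and $[uv';y]$.
\item[(iii)] $[uu';x]$, where $[uv;x]$ and $[u'v';x]$ are single with options $[uv;v']$ and $[u'v';v]$.
\end{enumerate}
\end{lem}
\begin{proof}
The red edge of a conflict $J$ is free and outside $K$. By \eqref{flip} and the maximality of $|\B|$, $J$ contains a gate of a member of $\B\setminus\K$. Every member whose gate it contains in this way has an outer option.

Suppose $J$ contains just one such gate, the gate $ux$ of $T=[uv;x]$, and let $g$ be its other blue edge. If $g\in K$, we free $g$, replace $T$ by an outer option and add $J$, which is impossible. So $g\notin K$. Then every option of $T$ contains $g$, since otherwise we could free its sides, substitute it for $T$ and add $J$. Hence $T$ is single, with option $[uv;y]$ say, and $g=uy$. This is (i).

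Now suppose $J$ contains gates of two members $T=[uv;x]$ and $T'=[u'v';x']$ of $\B\setminus\K$. They have exactly one common vertex. Every option of either one shares a side with every outer option of the other, since otherwise we could substitute both and add $J$. There are two ways for options $[uv;y]$ and $[u'v';y']$ to share a side.

In the first, $y=y'$ and the common vertex lies on both spines. Fixing an outer option of $T'$ then determines every option of $T$, and conversely. This gives (ii).

In the second, $y\in\{u',v'\}$ and $y'\in\{u,v\}$. Since $uy,vy$ are not edges of $T'$, the common vertex is $x$, and by symmetry $x=x'$. Name the vertices so that $J=[uu';x]$. As $uu'$ is red while $uy$ and $u'y'$ are blue, $y=v'$ and $y'=v$. Again both options are determined, which gives (iii).
\end{proof}

The two members in (iii) are called \emph{twins}. The twin of $[uv;x]$ is the member containing $xv'$, so a member takes part in at most one conflict of form (iii). Twins are plain, because $xv'$ and $xv$ are blue. Their gates $vx,v'x$, which correspond to the common side $vv'$, lie in no common conflict and in no conflict of form (iii).

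The next lemma limits the conflicts that can occur at both gates of one member.

\begin{lem}\label{exch}
Let $T=[uv;x]$ be single with option $[uv;y]$.
\begin{enumerate}
\item[(a)] If $T$ is bad, then one edge meets all conflicts that contain a gate of $T$.
\item[(b)] Suppose $[xx';u]$ and $[xx'';v]$ are conflicts of form (ii) joining $T$ to $T'=[uv';x']$ and $T''=[vv'';x'']$, with $x'\ne x''$. Then $v'=v''$, and no conflict contains both $v'x'$ and $v'x''$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Say $[xy;u]\in\F$. If a conflict $[xx'';v]$ of form (ii) joined $T$ to $T''=[vv'';x'']$, then $[xy;u]$, $[xx'';v]$, $[vv'';y]$ could replace $T,T''$. So the only possible conflict through $vx$ is $[xy;v]$. If this triangle is not in $\F$, take the edge $ux$. If it is, the same argument applies at $u$, and we take $xy$.

(b) If $v'\ne v''$, the two conflicts and the options $[uv';y]$, $[vv'';y]$ could replace $T,T',T''$. If $v'=v''$ and $[x'x'';v']$ were a conflict, the three conflicts and $[uv;y]$ could replace $T,T',T''$.
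\end{proof}

The \emph{side graph} of a set of single members has the sides of their options as vertices, with one edge for each member, joining the two sides of its option. We will use the fact that a connected graph with $e\ge2$ edges has a vertex cover of size at most $2e/3$. Indeed, splitting vertices turns it into a tree on $e+1$ vertices, whose smaller color class has size at most $\lfloor(e+1)/2\rfloor\le2e/3$.

\begin{lem}\label{count}
There are edge sets $D$ and $L$ such that $D$ meets the option of every single member, $L$ meets every conflict, and
\[
2|L|+3|D|+r\le4n_1+2n_2,
\]
where $r$ is the number of rich members having an outer option that avoids $D$.
\end{lem}
\begin{proof}
We build $D$ in three stages, marking some gates along the way.

\emph{Stage 1.} Let $b$ be the number of bad members, and consider their side graph. Put into $D$ a minimum vertex cover of each component with at least two edges. Call the bad members in the other components \emph{lonely}. For each lonely $T$ choose a witness, which is necessarily plain or rich. Put into $D$ a side shared by the option of $T$ and an outer option of the witness. If the witness is plain, mark its corresponding gate. Let $\ell$ and $\ell'$ count the lonely members with plain and rich witnesses. This stage marks $\ell$ gates and adds at most $(2b+\ell+\ell')/3$ sides.

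\emph{Stage 2.} Go through the pairs of twins. If their common side is not yet in $D$, add it and mark their two corresponding gates. Then repeat the following as long as possible: if the options of two plain members avoid $D$ and share a side, and the two corresponding gates lie in no common conflict, add that side and mark those gates. If this stage adds $d$ sides, it marks $2d$ new gates.

\emph{Stage 3.} Call a plain member \emph{retired} if its option meets $D$ after Stage 2, and \emph{active} otherwise. Let $p$ be the number of retired members. In the side graph of the active members, let $s$ edges be components by themselves and let $a$ edges lie in larger components. Add a minimum vertex cover of this graph to $D$. Now $D$ meets the option of every single member, and
\begin{equation}\label{D}
3|D|\le2b+\ell+\ell'+3d+2a+3s.
\end{equation}

By the stopping rule of Stage 2, the situation of Lemma \ref{exch}(b) cannot occur among three active members. So the conflicts joining an active $T$ to other active members all contain the same gate of $T$, or all contain the same red edge. Let $L$ consist of
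\begin{itemize}
\item one such edge for each of the $a$ active members in larger components;
\item the edge given by Lemma \ref{exch}(a) for each bad member;
\item all unmarked gates of retired members;
\item one edge of each conflict of form (iii) with two marked gates.
\end{itemize}
Conflicts involving a bad member are met by $L$. So are those of form (iii), since twins are retired. Consider a conflict of form (ii) between plain members, whose gates correspond to the side $z$. If $z$ entered $D$ in Stage 1 or 2, both members are retired and the two gates are not both marked. Otherwise neither gate is marked, so the conflict is met by the third item if one member is retired, and by the first if both are active.

The conflicts in the last item have disjoint pairs of gates, all marked in Stage 1. Hence
\[
|L|\le a+b+(2p-\ell-2d)+\ell/2.
\]
Since $n_1=b+p+a+s$, this and \eqref{D} give $2|L|+3|D|\le4n_1+\ell'$.

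It remains to check that each rich member contributes at most $2$ to $\ell'+r$. If it has several outer options, this follows from Lemma \ref{extremal}(c). If it has just one, it is a witness for at most two lonely members, as their options are edge-disjoint. Once it has been chosen as a witness, its outer option meets $D$, so it does not contribute to $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $k=|\K|$ and $n=n_0+n_1+n_2$, so that $\nu(\F)=k+n$. The first transversal is $C_1=C_0\cup L$, and
\[
|C_1|\le2k+3n_0+n_1+n_2+|L|.
\]

Let $C_2$ consist of the blue edges of $E(\B)\cup K$, the set $D$, and the spines of the $r$ rich members counted in Lemma \ref{count}. A triangle avoiding these blue edges is a page of a member of $\B$, since it cannot be added to $\B$. It is not a second page of a member of $\K$, so it is an outer option. Thus $C_2$ is a transversal, and
\[
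|C_2|\le4k+2n+|D|+r.
\]

Let $C_3$ consist of the red edges of $K$, the gates of the members of $\B\setminus\K$, the set $D$, and the spines of all rich members. By \eqref{flip}, a triangle avoiding the first two of these sets cannot have a free red edge, so it is an option. Thus $C_3$ is a transversal, and
\[
|C_3|\le2k+2n+|D|+n_2.
\]

Adding these bounds with weights $2,1,2$ and applying Lemma \ref{count}, we obtain
\begin{align*}
5\tau(\F)&\le12k+12n_0+8n_1+10n_2+2|L|+3|D|+r\\
&\le12(k+n_0+n_1+n_2)=12\nu(\F).\qedhere
\end{align*}
\end{proof}

\section{An improved bound on Tuza's conjecture for $K_4$-free graphs}

In the absence of $K_4$, similar exchanges control triangle families that are not 2-colorable. This leads to a constant below Vuong's $\frac83\approx2.667$ for such graphs.

\begin{thm}\label{kfree}
Every $K_4$-free graph $G$ satisfies $\tau(G)\le\frac{51}{20}\nu(G)=2.55\,\nu(G)$.
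\end{thm}

Let $G$ be $K_4$-free. We first adapt the definitions to uncolored families. Let $\cG$ be a family of triangles of $G$, let $\B\subseteq\cG$ be independent, and again call edges outside $E(\B)$ free. Let $\cP\subseteq\cG$ be a set of triangles, called \emph{pages}, each with exactly one edge in $E(\B)$. Assume that all pages meeting a given $T\in\B$ contain the same edge of $T$, its \emph{spine}. If $T$ has a page, we write $T=[uv;x]$ with $uv$ the spine, call $x$ its \emph{tip}, and define gates, sides and their correspondence as before.

A member is \emph{light} if it has exactly one page and \emph{heavy} if it has more. Let $h$ be the number of heavy members, and let $\Lambda$ be the side graph formed by the pages of the light members. Let $t,e,\mu,\kappa$ denote its number of vertices, number of edges, matching number and vertex cover number.

\begin{lem}\label{geom}
Let $T=[uv;x]$ have the page $P=[uv;y]$, and let $T'\in\B\setminus\{T\}$.
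\begin{enumerate}
\item[(a)] We have $xy\notin E(G)$. A triangle containing a gate of $T$ but not its spine is edge-disjoint from $P$.
\item[(b)] If $T'$ shares a vertex with $T$ and has a page containing $uy$, then that page has the form $[uv';y]$.
\item[(c)] $P$ shares an edge with at most one page of $T'$.
\end{enumerate}
Moreover, $3\kappa\le e+2\mu\le e+t$.
\end{lem}
\begin{proof}
An edge $xy$ would complete a $K_4$, and (a) follows. If (b) fails, then $y$ is a vertex of $T'$. But $uy,vy$ are free and $xy$ is not an edge, so $T'$ contains none of $u,v,x$. If (c) fails, then as in Lemma \ref{extremal}(c) the two pages are $[yq;u]$ and $[yq;v]$, and $u,v,y,q$ span a $K_4$.

Three sides forming a triangle in $\Lambda$ would form a star in $G$, and the three spines would complete it to a $K_4$. So $\Lambda$ is triangle-free. To prove $3\kappa\le e+2\mu$ for triangle-free graphs, delete vertices of degree at least $3$ and use induction. What remains is a union of paths and cycles. A bipartite component has $\kappa=\mu\le e$, and a cycle of length $2j+1\ge5$ has $3(j+1)\le4j+1$.
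\end{proof}

The next lemma gives three transversals, under successively stronger assumptions.

\begin{lem}\label{save}
\leavevmode
\begin{enumerate}
\item[(a)] If every independent family obtained from $\B$ by replacing some (possibly no) members by their pages is maximal in $\cG$, then $\tau(\cG)\le3|\B|-2h-t$.
\item[(b)] If $|\B|=\nu(\cG)$, then $\tau(\cG)\le3|\B|-2h-e$.
\item[(c)] If $|\B|=\nu(\cG)$ and $\cG$ is 2-colorable with all spines red, then $\tau(\cG)\le3|\B|-2h-e-\mu$.
\end{enumerate}
\end{lem}
\begin{proof}
The hypothesis of (a) holds in all three parts. Let $C_0$ consist of the spines and all edges of the members without pages, so that $|C_0|=3|\B|-2h-2e$. Call $J\in\cG$ a \emph{conflict} if it avoids $C_0$.

The edges of a conflict $J$ are free or gates. Choose a page for each member with a gate in $J$. These pages avoid $J$ by Lemma \ref{geom}(a), so two of them must overlap, whatever the choice. By Lemma \ref{geom}(b), this requires the common vertex of their gates to lie on both spines. At most one pair of gates in $J$ has this property. Consequently
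\begin{equation}\label{form}
\begin{gathered}
J=uxx',\text{ where $T=[uv;x]$ and $T'=[uv';x']$ are light,}\\
\text{with pages $[uv;y]$ and $[uv';y]$.}
\end{gathered}
\end{equation}

(a) For each vertex of $\Lambda$, add to $C_0$ all but one of the corresponding gates of light members. These $2e-t$ edges meet all conflicts.

(b) Assign the conflict \eqref{form} to $T$ if $xx'$ is free or is a gate of a member with tip $x$. Assign it to $T'$ under the symmetric condition. Every conflict is assigned at least once. We claim that all conflicts assigned to $T$ contain the same gate of $T$. Adding these gates to $C_0$ then proves (b).

Suppose instead that $J'=uxx'$ and $J''=vxx''$ are assigned to $T$. Let them join $T$ to $T'=[uv';x']$ and $T''=[vv'';x'']$, with pages $P'=[uv';y]$ and $P''=[vv'';y]$. Since $G$ is $K_4$-free, $x'\ne x''$ and $v'\ne v''$. Let $\mathcal S$ be the set of at most two members containing $xx'$ or $xx''$. They have tip $x$. Choose a page $P_S$ for each $S\in\mathcal S$.

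We check that $J',J'',P',P''$ and the pages $P_S$ are edge-disjoint. This is clear for the pairs $J',J''$ and $P',P''$. Every free edge of $J'$ or $J''$ contains $x$, and none of the pages contains $x$. Two pages $P_S$ are edge-disjoint by Lemma \ref{geom}(b). Finally, suppose $P_S$ contains a side $uy$ or $v'y$ of $P'$. We have $y\notin S$ because $xy\notin E(G)$, and $u\notin S$ because $ux$ belongs to $T$. So $v'\in S$, and $u,v',x',x$ span a $K_4$. The case of $P''$ is symmetric. These triangles can therefore replace $\{T,T',T''\}\cup\mathcal S$ and enlarge $\B$, a contradiction.

(c) Now the edge $xx'$ in \eqref{form} is red, hence free, so every conflict is assigned to both $T$ and $T'$. These are adjacent edges of $\Lambda$. Thus in (b) we need not add gates for the members in a maximum matching of $\Lambda$.
\end{proof}

We combine these transversals to relate a family to its 2-colorable part.

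\begin{lem}\label{marked}
Color $E(G)$ red and blue. Let $\cG$ be a family of triangles with at most one red edge each, and let $\cG_1$ consist of those with a red edge. Then
\[
2\tau(\cG_1)+7\tau(\cG)\le21\nu(\cG).
\]
\end{lem}
\begin{proof}
Choose an independent $\B\subseteq\cG$ maximizing first $m=|\B\cap\cG_1|$ and then $|\B|$. Take as pages the triangles of $\cG$ whose only edge in $E(\B)$ is red. They are also pages for $\B\cap\cG_1$, which is a maximum independent subfamily of $\cG_1$. Replacing members by pages preserves $m$ and $|\B|$. So parts (c) and (a) of Lemma \ref{save} give
\[
\tau(\cG_1)\le3m-2h-e-\mu,\qquad \tau(\cG)\le3|\B|-2h-t.
\]
The blue edges of $E(\B)$ meet every triangle of $\cG$ that is not a page. Adding the spines of the heavy members and a vertex cover of $\Lambda$ gives
\[
\tau(\cG)\le3|\B|-m+h+\kappa.
\]
With weights $2,1,6$, the three inequalities sum to
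\[
2\tau(\cG_1)+7\tau(\cG)\le21|\B|+6\kappa-2e-2\mu-t.
\]
By Lemma \ref{geom}, $6\kappa\le2e+4\mu\le2e+2\mu+t$.
\end{proof}

From now on $\B$ is a maximum independent family of triangles of $G$, and \emph{all} triangles with exactly one edge in $E(\B)$ are pages. Two pages on different edges of a member would either replace it or span a $K_4$, so spines are well defined. We choose $\B$ so that as many members as possible have a page. A heavy member is \emph{loose} if one of its pages avoids $V(\Lambda)$.

\begin{lem}\label{loose}
A triangle containing a free edge and a gate of a loose member also contains a spine.
\end{lem}
\begin{proof}
Let $J$ be a counterexample, containing a gate of the loose member $T$. It does not have the form \eqref{form}, so its third edge lies in a member $S$ without pages. Replace $T$ by a page $P$ that avoids $V(\Lambda)$. Then $T$ is a page of $P$. Every light member keeps its page, and every other heavy member keeps a page by Lemma \ref{geom}(c). By Lemma \ref{geom}(a), $J$ has become a page of $S$. This contradicts the choice of $\B$.
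\end{proof}

\begin{proof}[Proof of Theorem \ref{kfree}]
Write $\nu=\nu(G)$ and $\tau=\tau(G)$. Given a set $N$ of free edges, color $W=E(\B)\cup N$ blue and all other edges red. Suppose that $\A\subseteq\B$ and $X\subseteq E(\B)$ satisfy the following:
\begin{enumerate}
\item[(I)] every page avoiding $N$ meets $E(\A)$;
\item[(II)] every triangle that has a red edge and meets $E(\A)$ also meets $X$.
\end{enumerate}
We claim that
\begin{equation}\label{key}
11\tau\le27\nu+2(|N|+|X|).
\end{equation}

Let $\cG$ be the family of triangles avoiding $E(\A)$. By (I) and the maximality of $\B$, each has at most one red edge. Also $\nu(\cG)\le\nu-|\A|$ and $\tau\le\tau(\cG)+3|\A|$. So Lemma \ref{marked} gives $2|C|+7\tau\le21\nu$, where $C$ is a minimum transversal of $\cG_1$.

Split $V(G)$ into two parts uniformly at random. Select $X$, the blue edges of $C$, and every edge of $W\cup C$ with both ends in the same part. By (II), a triangle avoiding the first two sets lies inside $W\cup C$, so it has an edge in the third. Taking expectations gives
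\[
2\tau\le|W|+|X|+|C|=3\nu+|N|+|X|+|C|,
\]
and \eqref{key} follows.

We apply \eqref{key} twice. First take $N=V(\Lambda)$, let $\A$ be the set of loose members, and let $X$ be the set of all spines. Then (I) holds by definition, (II) holds by Lemma \ref{loose}, and $|N|+|X|=t+e+h$. Next let $N$ be a minimum vertex cover of $\Lambda$, let $\A$ be the set of heavy members, and let $X=E(\A)$. Both conditions are immediate, and $|N|+|X|=\kappa+3h\le\frac13(e+t)+3h$.

Parts (a) and (b) of Lemma \ref{save} give $2h+\frac12(e+t)\le3\nu-\tau$. Weighting the two applications by $\frac13$ and $\frac23$, we conclude that
\begin{align*}
11\tau&\le27\nu+\tfrac{14}{3}h+\tfrac{10}{9}(e+t)\\
&\le27\nu+\tfrac73\bigl(2h+\tfrac12(e+t)\bigr)\le34\nu-\tfrac73\tau.
\end{align*}
This rearranges to $\tau\le\frac{51}{20}\nu$.
\end{proof}

The weights $\frac5{14}$ and $\frac9{14}$ in the last step give the slightly smaller constant $\frac{79}{31}$. For an arbitrary graph $G$, let $q$ be the largest number of edge-disjoint copies of $K_4$. Deleting $q$ such copies and applying Theorem \ref{kfree} gives $\tau(G)\le\frac{51}{20}\nu(G)+\frac{69}{20}q$, which improves on $\frac83\nu(G)$ when $q\le\nu(G)/30$.

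Copies of $K_4$ also account for part of the gap in Theorem \ref{main}. For a 2-colorable family $\F$ in a $K_4$-free graph, we have $\tau(\F)\le2\nu(\F)+h+\kappa$ as in Lemma \ref{marked}, and $2\kappa\le e+\mu$ by deleting vertices of degree at least $2$. With Lemma \ref{save}(c), these give $\tau(\F)\le\frac73\nu(\F)$. The triangles of $K_4$ form a 2-colorable family with $\tau=2\nu$, so the best constant in Theorem \ref{main} lies between $2$ and $\frac{12}{5}$. We have not been able to decide whether it equals $2$.

\begin{thebibliography}{9}
\bibitem{HAXELL} P.~E. Haxell, \emph{Packing and covering triangles in graphs}, Discrete Math. \textbf{195} (1999), 251--254.
\bibitem{HK} P.~E. Haxell and Y. Kohayakawa, \emph{Packing and covering triangles in tripartite graphs}, Graphs Combin. \textbf{14} (1998), 1--10.
\bibitem{HKT} P. Haxell, A. Kostochka and S. Thomass\'e, \emph{A stability theorem on fractional covering of triangles by edges}, European J. Combin. \textbf{33} (2012), 799--806.
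\bibitem{TUZA} Zs. Tuza, \emph{Conjecture}, in: Finite and Infinite Sets (Eger, 1981), Colloq. Math. Soc. J\'anos Bolyai 37, North-Holland, 1984, p.~888.
\bibitem{planar} Zs. Tuza, \emph{A conjecture on triangles of graphs}, Graphs Combin. \textbf{6} (1990), 373--380.
\bibitem{VUONG} Nguyen Minh Vuong, \emph{A third of the way from 3 to 2: An improved upper bound for Tuza's conjecture}, arXiv:2612.12882 (2026).
\bibitem{WANG} S. Wang, \emph{A bound below 2.8 for Tuza's conjecture}, arXiv:2609.13831 (2026).
\bibitem{YI} L. Yi, \emph{An improved upper bound for Tuza's conjecture via 2-colorable triangle families}, arXiv:2608.23010 (2026).
\end{thebibliography}
\end{document}
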